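# Classification of 2nd Order Superintegrable Systems in 3 Dimensions with Functionally Linearly Dependent Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all systems on complex 3-dimensional Riemannian manifolds that have a 2-parameter potential and functionally linearly dependent (FLD) 2nd order symmetries. There are five families. We assume neither conformal flatness nor any restriction on the number of symmetries or the length of the dependence relation. For positive definite metrics we also classify the FLD systems with a single nonconstant potential. Every system in either classification has a 1st order symmetry. Contrary to an earlier claim, FLD systems exist on the 3-sphere.

## 1 Introduction

The structure theory of 2nd order superintegrable systems in 3 dimensions [3, 4] assumes that the quadratic parts of the symmetries are linearly independent at a generic point. The 3-body Calogero–Moser system violates this assumption. Here we determine the systems that violate it.

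All data are analytic, and all arguments are local, near generic points. A 2nd order symmetry of $H=\frac12g^{ij}p_ip_j+V$ is a function $S=\frac12K^{ij}p_ip_j+W$, where $K$ is a Killing tensor and $dW=K\,dV$. Given a linear space $\mathcal V$ of potentials containing the constants, let $\mathcal K$ be the space of Killing tensors $K$ such that $K\,dV$ is closed for every $V\in\mathcal V$. The system is *functionally linearly dependent* (FLD) if a basis of $\mathcal K$ is linearly dependent over functions of position. Equivalently, at each generic point some nonzero $K\in\mathcal K$ vanishes.

The closest earlier work is that of Berntson, Kalnins and Miller [1]. For conformally flat spaces they show that an FLD relation imposes a first order equation on the potential, and they state that there is a 1st order symmetry [1, Theorems 3.1, 3.4]. They then list flat systems with 2-parameter potentials whose relation involves at most five symmetries, and leave the general classification open. For 2 dimensions see [7, 8]. Classifications under other hypotheses, such as a prescribed isometry or a prescribed form of the potential, appear in [5, 6, 11].

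Our normal forms are
$$H=\frac{\frac12H_0+u_1}{u_0},\tag{1.1}$$
where $H_0$ is taken from a row of Table 1 and both $u_0\neq0$ and $u_1$ have the form $u$ in that row.

**Table 1.** The FLD systems. The nonzero polynomials $P(x),\ell(x)$ have degrees at most $2$ and $1$. They and the constants $j\in\{1,2\}$, $\nu$ are fixed. The constants $a,b$ and the functions $F,G$ are arbitrary.

| | $H_0$ | $u$ | 1st order symmetry |
|---|---|---|---|
| I | $Pp_x^2+p_t^2+(\ell/P)p_z^2$ | $(ax+b+\ell F(z))/P$ | $p_t$ |
| II | $2p_\xi p_\eta+p_t^2$ | $a\eta\,\xi^{3-3j}+F(\xi)$ | $p_t$ |
| III | $2p_tp_\eta+p_z^2$ | $F(t)+G(z)$ | $p_\eta$ |
| IV | $2p_tp_\eta+p_z^2$ | $F(t)+zG(t)$ | $p_\eta$ |
| V | $2p_tp_\eta+p_z^2+\nu p_\eta^2/z^2$ | $F(t)+a/z^2$ | $p_\eta$ |

**Theorem 1.1.** *Let $g$ be any complex metric in dimension $3$, and let $\mathcal V=\operatorname{span}\{1,V_1,V_2\}$ with $dV_1\wedge dV_2\ne0$. The system is FLD if and only if, near generic points, it has the form (1.1) in suitable coordinates, with $u_1/u_0$ ranging over $\mathcal V$.*

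**Theorem 1.2.** *Let $g$ be any real, positive definite metric in dimension $3$, and let $\mathcal V=\operatorname{span}\{1,V\}$ with $V$ nonconstant. The system is FLD if and only if, near generic points, one of the following holds:*

1. *it has the form (1.1) with real data from row I;*
2. *$g=dr^2+f(r)^2h$ and $V=V(r)$, where the 2-dimensional metric $h$ has at least four linearly independent Killing tensors.*

The Darboux–Koenigs theorem says that such an $h$ has a Killing vector [8; 9, Theorem 3]. Hence:

**Corollary 1.3.** *In the setting of either theorem, an FLD system has a Killing vector that preserves all its potentials.*

We do not use [1, Theorem 3.4]. Its proof rests on [1, Lemma 3.3], which fails as stated. For the relation $p_1p_3=(z/x)p_1^2+(1/x)p_1(xp_3-zp_1)$, one finds in the notation of [1] that $c^{13}_1-c^{11}_3=-3/(2x)$, which is not independent of $x$.

The paper is organized as follows. Section 2 shows that the listed systems are FLD. Section 3 constructs a totally geodesic foliation. Sections 4 and 5 treat non-null and null leaves, and Section 6 treats the remaining case of Theorem 1.2. Section 7 states what is left open.

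## 2 Examples

### 2.1 The listed systems are FLD

We use the Stäckel transform [2]. Suppose $S(u)$ is a quadratic form in the momenta plus a term linear in $u$, and is conserved on the zero level of $\frac12H_0+u$. Then $S(u_1-Hu_0)$ is a symmetry of (1.1).

Let $\varepsilon$ be the last entry of the row, and let a prime denote the derivative along $\frac12H_0+u$, so that $t'=\varepsilon$. In rows I, II, V put $\psi=x,\ \xi^j,\ z^2$, respectively. On the zero level,
$$\psi'''=k\varepsilon^2\psi',$$
with $k=-P_{xx}/2$ in row I and $k=0$ otherwise. In row I this follows from $x''=-\frac12P_x\varepsilon^2-\ell_x(\frac12p_z^2+F)-a$.

Fix a point $q$ with $t(q)=t_0$. Solve $\mu_{ttt}=k\mu_t$ with $(\mu,\mu_t,\mu_{tt})=(0,0,1)$ at $t_0$. Then
$$(\mu_{tt}-k\mu)\psi\varepsilon^2-\mu_t\varepsilon\psi'+\mu\psi''$$
is conserved. In rows III and IV put $\psi=\eta$ and $\psi=z$, and use
$$\eta\varepsilon^2-(t-t_0)(\varepsilon p_t+F)+\textstyle\int F,\qquad z\varepsilon^2-(t-t_0)\big(\varepsilon p_z+\int G\big)+\iint G,$$
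with integrals taken from $t_0$. Each of these symmetries equals $\psi\varepsilon^2$ on $t=t_0$. Subtracting $\psi(q)\varepsilon^2$ gives a nonzero element of $\mathcal K$ that vanishes at $q$.

In case 2 of Theorem 1.2, the Killing tensors of $h$ give four symmetries that are quadratic forms in two momenta, so they are FLD.

### 2.2 Conformally flat systems

Rows II–IV are conformally flat, and row V is so exactly when $\nu=0$. The metric of row I is conformal to $dz^2+\ell(dx^2/P^2+dt^2/P)$. This is conformally flat exactly when the second summand has constant curvature. We may take $\ell=1$ or $\ell=x$. For $P=k_2x^2+k_1x+k_0$ the respective curvatures are
$$k_0k_2-\frac{k_1^2}4,\qquad \frac{k_1k_2}4+\frac{k_0(6k_2x^2+3k_1x+2k_0)}{4x^3}.$$
So row I is conformally flat exactly when $\ell$ divides $P$. With Theorem 1.1, this solves the classification problem of [1]. The Calogero–Moser system has $P=x$, $\ell=1$, $u_0=1$.

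### 2.3 The 3-sphere

On $\sum s_i^2=1$ put $I_{ij}=s_ip_j-s_jp_i$, $A_{ab}=I_{1a}I_{1b}+I_{2a}I_{2b}$, and $V=F(s_1/s_2)/(s_1^2+s_2^2)$ with $F$ arbitrary. Then $\sum_{i<j}I_{ij}^2+V$ commutes with $I_{34}$ and with $A_{ab}+s_as_bV$ for $a,b\in\{3,4\}$. Moreover
$$s_4^2A_{33}-2s_3s_4A_{34}+s_3^2A_{44}=(s_1^2+s_2^2)I_{34}^2 .$$
Thus the nonexistence reported in [1, Section 5] does not hold.

## 3 Some theory

### 3.1 Identities

Put $v=\nabla V$, $A=\operatorname{Hess}V$ and $Q=|v|^2$, so that $\nabla Q=2Av$. For $K\in\mathcal K$ put $c(\xi;\eta,\zeta)=(\nabla_\xi K)(\eta,\zeta)$ and $w=\operatorname{Hess}W$. The Killing equation says that the cyclic sum of $c$ vanishes. Recall that a Killing tensor of a torsion-free connection is determined by its 2-jet.

Differentiating $Kv=\nabla W$ gives
$$c(\xi;v,\eta)=w(\xi,\eta)-K(A\xi,\eta).\tag{3.1}$$
Substituting this in $c(\xi;v,v)+2c(v;v,\xi)=0$ gives
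$$K\,dQ=3w(v,\cdot)-A\,dW.\tag{3.2}$$
Hence $K\,dQ+4A\,dW=3d(vW)$ is closed. At a point where $dW=0$, closedness and the derivative of (3.2) read
$$c(\xi;\nabla Q,\eta)+K(\nabla_\xi\nabla Q,\eta)+4w(\xi,A\eta)\ \text{ is symmetric in }\xi,\eta,\tag{3.3}$$
$$3W_{\xi v\eta}=c(\xi;\nabla Q,\eta)+K(\nabla_\xi\nabla Q,\eta)-3w(A\xi,\eta)+w(\xi,A\eta).\tag{3.4}$$
Here $W_{\xi\eta\zeta}$ is the third covariant derivative, which is symmetric at such a point.

At a point where $K=0$, second covariant derivatives of $K$ commute, and
$$W_{\xi\eta\zeta}=\nabla_\xi\nabla_\eta K(v,\zeta)+c(\xi;A\eta,\zeta)+c(\eta;A\xi,\zeta),\tag{3.5}$$
$$wv=0,\qquad c(v;\cdot,\cdot)=-2w,\qquad w\nabla Q=0.\tag{3.6}$$
The last equation is (3.3) with $\xi=v$. These identities hold in any dimension.

If $q\mapsto K^q$ is a family in $\mathcal K$, its derivative $K_\xi=\partial_\xi K^q$ with respect to $q$ also lies in $\mathcal K$. For $T=K,c,dW$ or $w$, the chain rule gives
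$$T_\xi(q)=\nabla_\xi\big(T^q(q)\big)-(\nabla_\xi T^q)(q).\tag{3.7}$$
An FLD system has a nonzero family with $K^q(q)=0$. We may assume $c^q(q)\ne0$: otherwise replace the family by a suitable $K_\xi$.

### 3.2 The foliation

Through Section 5 we assume that the system is FLD and that one of the following holds.

- **(A)** We are in the setting of Theorem 1.1, and $\Pi=\operatorname{span}\{\nabla V_1,\nabla V_2\}$.
- **(B)** We are in the setting of Theorem 1.2, $dQ\wedge dV\ne0$, and $\Pi=\operatorname{span}\{v,\nabla Q\}$.

**Proposition 3.1.** *The plane field $\Pi$ is tangent to a totally geodesic foliation. There is a family $K^q$ such that, at $q$, we have $K^q=0$, $c\neq0$ and $c(\cdot\,;\Pi,\Pi)=0$.*

*Proof in case (A).* Write $c(\xi;p,p)=\det(\xi,p,Cp)$ with $C$ trace-free. By (3.1), $c(\xi;v,\eta)$ is symmetric at $q$, and this is equivalent to $Cv=0$. So $C$ has kernel $\Pi$ and image in $\Pi$. Therefore
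$$c(\xi;p,p)=J(p)\,(J\wedge Y)(\xi,p)$$
for covectors with $\ker J=\Pi$ and $Y|_\Pi\neq0$. Then $w=\frac12Y(v)J^2$, and (3.3) gives
$$3Y(\eta)J(Av)+2Y(v)J(A\eta)=0,\qquad\eta\in\Pi.$$
For generic $V\in\mathcal V$ we have $Y(v)\neq0$. Taking $\eta=v$ gives $J(Av)=0$, and then $J(A\eta)=0$. Thus $\nabla_\eta v\in\Pi$ for all $\eta\in\Pi$ and $V\in\mathcal V$, as required.

*Proof in case (B).* Take an orthonormal frame with $e_3=v/|v|$ and $e_1\perp\Pi$, and let $J=\langle e_1,\cdot\rangle$. Then $Q_2\ne0$ and $A_{13}=0$. Put
$$\beta=A_{12},\qquad\tau=\langle\nabla_ve_1,e_2\rangle,\qquad\kappa=\langle\nabla_2e_1,e_2\rangle .$$
We must show that all three vanish.

By (3.6), every $K\in\mathcal K$ vanishing at $q$ has $w\in\mathbb RJ^2$ there. Suppose this $w$ is always zero. Then $K_v(q)=0$, so (3.7) gives $W_{v\xi\eta}=0$. By (3.1) and (3.4), each $c(\xi;\cdot,\cdot)$ kills $v$ and $\nabla Q$. Hence $c=\omega\otimes J^2$ for a covector $\omega$, and the Killing equation forces $c=0$, a contradiction.

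So we can choose the family with $w=\frac12J^2$. Put $\gamma=c(e_1;e_2,e_2)$. Equation (3.3) for $(e_1,e_2)$ gives $Q_2\gamma=-\frac43\beta$. Then (3.4) for $(e_2,e_1)$ gives $W_{v12}=-\frac5{18}\beta$.

Let $K'=K_v$, with data $c',w'$. It has value $J^2$ at $q$, and $w'v=0$ by (3.2). Since $\operatorname{Hess}Q(v,e_1)=-\tau Q_2$, equation (3.3) with $\xi=v$ gives
$$w'_{22}=0,\qquad5w'_{12}=\beta-\tau .$$
On the other hand, (3.7) gives $w'_{12}=\frac12\tau+\frac5{18}\beta$. Therefore $\tau=-\frac19\beta$ and $w'_{12}=\frac29\beta$.

Next consider $K''=\partial_vK'$ and $K_2=\partial_{e_2}K^q$. At $q$ both kill $v$ and have zero $(2,2)$ component. Equations (3.4), (3.5) and (3.7) give
$$K''_{12}=\tau+2w'_{12}-\beta=-\tfrac23\beta,\qquad w''_{22}=\big(2\tau+\tfrac23\beta\big)w'_{12}=\tfrac8{81}\beta^2,$$
$$(K_2)_{12}=\tfrac12\gamma,\qquad (w_2)_{22}=-W_{222}=\beta\gamma .$$
If $\beta\ne0$, then $K''+\frac{4\beta}{3\gamma}K_2$ minus a multiple of $K'$ vanishes at $q$. Its $w_{22}$ is $(\frac8{81}+\frac43)\beta^2\neq0$, which is impossible. So $\beta=\gamma=\tau=0$. In particular $c(\cdot\,;\Pi,\Pi)=0$ and $w'\in\mathbb RJ^2$.

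Now $K_2$ minus a multiple of $K'$ vanishes at $q$. Hence $(w_2)_{12}=0$, that is, $W_{122}=\frac12\kappa$. By (3.7), the Killing equation and (3.5),
$$c'(e_1;e_2,e_2)=-\nabla_v\nabla_1K(e_2,e_2)=2W_{122}=\kappa.$$
But (3.3) for $K'$ and $(e_1,e_2)$ says that $\frac32c'(e_1;e_2,e_2)=-\kappa$. Thus $\kappa=0$. ∎

### 3.3 Differentiation along trajectories

Write the leaves as $t=\text{const}$. Let $\varepsilon$ be a nonzero multiple of $\dot t$ by a function of position.

Let $\mathcal R$ consist of the sums $\sum f_\alpha(t)S_\alpha$, where the $S_\alpha$ are 2nd order symmetries with $W$ linear in $V\in\mathcal V$, constants included. The operator $D=\dot t^{-1}\{\cdot,H\}$ acts on such a sum by differentiating the $f_\alpha$. So **$D$ preserves $\mathcal R$, and no $D^nS$ with $S\in\mathcal R$ has a pole at $\varepsilon=0$.**

Let $\mathcal P$ be the set of functions $\psi$ of position with $\psi\varepsilon^2\in\mathcal R$. It is a module over the functions of $t$.

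**Proposition 3.2.** *For generic $q$ there is $\psi\in\mathcal P$ with $\psi(q)=0$ and $d\psi|_\Pi\ne0$ at $q$. In particular, $\mathcal P$ has rank at least $2$.*

*Proof.* We first show that if $K\in\mathcal K$ vanishes on $\Pi\times\Pi$ at $q$, then its restriction $L$ to the leaf through $q$ is zero. This $L$ is a Killing tensor of the induced connection, and $dW=L(v,\cdot)$ on the leaf.

At $q$ we have $\nabla_\xi L(p,p)=\omega(p)\det(\xi,p)$ for a covector $\omega$. Symmetry of $w$ gives $\omega(v)=0$. In case (B), (3.6) on the leaf also gives $\omega(\nabla Q)=0$. So $\omega=0$ in both cases. Next,
$$\nabla_\xi\nabla_\eta L(a,b)=r\,[\det(\xi,a)\det(\eta,b)+\det(\xi,b)\det(\eta,a)]$$
for a scalar $r$. By (3.5), for $a=v$ this is totally symmetric in $\xi,\eta,b$. It vanishes on the diagonal, so $r=0$. Hence $L=0$.

Now let $q=q(t)$ run along a transversal, and normalize $W^q(q)=0$. The claim applies to $K^q$ and to $\partial_tK^{q(t)}$. So on the leaf through $q$, the function $W^q$ vanishes and its derivative with respect to the parameter is constant.

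Differentiating the identity "$W^{q(t)}=0$ on leaf $t$" shows that the transverse derivative of $W^q$ is constant on the leaf. It vanishes at $q$, so $dW^q=0$ along the leaf. Thus $K^qv=0$ there, and $K^q\nabla Q=0$ by (3.2). Therefore $S^{q(t)}=\psi\varepsilon^2$ at the points of leaf $t$, and $\psi\in\mathcal P$. Finally, $c\ne0$ forces $d\psi|_\Pi\ne0$. ∎

## 4 First case: non-null leaves

Since the leaves are totally geodesic and tangent to $\nabla V$, we may write
$$H=\tfrac12\big(h^{ij}p_ip_j+U\varepsilon^2\big)+V,\qquad\varepsilon=p_t,$$
where $h$ and $V$ do not depend on $t$. We call $\frac12h^{ij}p_ip_j+V$ the *leaf system*.

**Lemma 4.1.** *(a) The leaf system has no nonzero 1st order symmetry valid for all $V\in\mathcal V$.*

*(b) Consider its symmetries $C+Z_V$, where $C$ is cubic in $p$ and $Z_V$ is linear in $p$ and in $V$. They form a space of dimension at most one, and $Z=0$ implies $C=0$.*

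*Proof.* (a) Such a Killing vector annihilates $V$ and $Q$, so it is orthogonal to $\Pi$, hence zero.

(b) Conservation gives $Z_V(\nabla V)=0$ for all $V\in\mathcal V$. So the possible linear parts at a point $q$ lie in a line. Suppose the linear part vanishes at $q$. An odd symmetry vanishes on all trajectories starting from rest. Those that reach $q$ after a short time $s$ arrive with velocity $-sv-\frac13s^3Av+\cdots$. In both (A) and (B) these velocities have infinitely many directions, so $C(q)=0$. Hence two such symmetries are proportional by a function of position, which must be constant. ∎

### 4.1 The Killing vector

Let $X$ be the Hamiltonian vector field of the leaf system. Put $F'=\mathcal AF=U^{-1}XF$ and $\sigma=U_t/U$. Then
$$D=\varepsilon^{-1}\mathcal A+\mathcal B+\varepsilon\,\mathcal C,\qquad\mathcal B=\partial_t-\tfrac12\sigma\varepsilon\partial_\varepsilon,\qquad\mathcal C=-\tfrac1{2U}U_i\partial_{p_i},$$
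and $\partial_t\mathcal A=\mathcal A\partial_t-\sigma\mathcal A$.

Let $\psi\in\mathcal P$. Regularity of $D^3(\psi\varepsilon^2)$ gives $\psi'''=0$. The $t$-derivative of this identity is $(\psi_t)'''=(\sigma\psi')''+(\sigma\psi'')'$. The residue of $D^4(\psi\varepsilon^2)$ is therefore
$$(\partial_t\psi'')'+\big(\partial_t\psi'-\tfrac12\sigma\psi'\big)''+(\psi_t-\sigma\psi)'''=-\sigma'''\psi-\tfrac52\sigma''\psi'.$$
It must vanish, so $\sigma''=0$ by Proposition 3.2. Lemma 4.1(a) gives $\sigma'=0$. After reparametrizing $t$, we have $U_t=0$. Thus $\varepsilon$ is a symmetry.

### 4.2 A third order equation

Translating in $t$, we obtain a nonconstant $\psi\in\mathcal P$ independent of $t$, and $D(\psi\varepsilon^2)=\varepsilon\psi'$.

Let $\mathcal X$ be the space of $t$-independent linear forms $b$ in the leaf momenta with $\varepsilon b\in\mathcal R$. For $b\in\mathcal X$,
$$D^2(\varepsilon b)=\varepsilon^{-1}b''+\varepsilon\mathcal Mb,\qquad\mathcal Mb=\mathcal C(b')+(\mathcal Cb)'.$$
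So $b''=0$, and $\mathcal M$ preserves $\mathcal X$. By Lemma 4.1(a), $b\mapsto b'$ embeds $\mathcal X$ in the finite-dimensional space of 2nd order leaf symmetries.

**Lemma 4.2.** *If $\psi'\in\mathcal X$, then $\mathcal M\psi'=\phi'$ for some function $\phi$.*

*Proof.* Put $Y=\psi'$, $S=\psi''=\frac12L+W$ and $b=\mathcal MY$. We may assume $Y\ne0$. By the formula for $\mathcal M$, the assertion is equivalent to closedness of $L\,dU$. It is trivial if $b$ is a constant multiple of $Y$, so assume not.

We have $W\ne0$ for some $V$. Otherwise $L$ kills $\Pi$, by (3.2), and then $Y$ contradicts Lemma 4.1(a).

The cubic symmetry $Yb'-bS$ is nonzero. Indeed, if it vanished, its linear part would give $b=fY$ for a function $f$, and then $f'=0$.

Also $Y^2-2\psi S$ is a leaf symmetry. Lemma 4.1(b) gives $\{S,Y^2-2\psi S\}=\lambda(Yb'-bS)$ for a constant $\lambda$, that is,
$$Y\big(2\{S,Y\}-\lambda b'\big)=S\big(2\{S,\psi\}-\lambda b\big).$$
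Since $W\ne0$, $Y$ does not divide $S$. So for a function $f$ of position,
$$2\{S,\psi\}-\lambda b=fY,\qquad2\{S,Y\}-\lambda b'=fS.$$
Apply $X$ to the first equation, using $X\{S,\psi\}=\{S,UY\}$, and subtract $U$ times the second. The result is $Xf=2\{S,U\}$. Hence $L\,dU$ is exact. ∎

We can therefore choose a nonconstant, possibly complex, $\psi$ with $\mathcal M\psi'=k\psi'$. Then $d^3\psi/dt^3=k\,d\psi/dt$ along all trajectories.

In the time $\int U$, trajectories of energy $E$ project to trajectories of the metric $\tilde h=Uh$ with potential $u=(V-E)/U$ and energy $-\varepsilon^2/2$. Separating powers of the velocity, and taking derivatives with respect to $\tilde h$, we obtain
$$\nabla^3\psi(p,p,p)=-k|p|^2d\psi(p),\tag{4.1}$$
$$d\langle\nabla\psi,\nabla u\rangle+2\operatorname{Hess}\psi(\nabla u,\cdot)=2ku\,d\psi\qquad(u\in U^{-1}\mathcal V).\tag{4.2}$$
Equation (4.1) is a symmetrized form of Tanno's equation [12]. For $k=0$ it is among the conditions that govern Killing tensors on products [10].

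Write $\tilde h=2\lambda\,d\xi\,d\eta$, with Gaussian curvature $\kappa$, and let subscripts on $\psi$ denote covariant derivatives. Then (4.1) and the Ricci identity give $\nabla_\xi\psi_{\xi\xi}=0$ and
$$3\,d\Delta\psi=-(2\kappa+4k)\,d\psi,\qquad\nabla_\eta\psi_{\xi\xi}=\tfrac23(\kappa-k)\lambda\psi_\xi .\tag{4.3}$$
Commuting derivatives once more,
$$(4\kappa-k)\psi_{\xi\xi}+\kappa_\xi\psi_\xi=0.\tag{4.4}$$
The same equations hold with $\xi$ and $\eta$ interchanged. By (4.3), $d\kappa\wedge d\psi=0$.

In case (B) the number $k$ is real. If $\kappa$ is constant, (4.3) and (4.4) give $k=4\kappa$ or $k=\kappa$. Otherwise $\psi$ and $\bar\psi$ are functions of $\kappa$, so $\bar\psi'=f\psi'$. The symmetry $\psi'\bar\psi''-\bar\psi'\psi''=f'\psi'^2$ has no linear part, so it vanishes by Lemma 4.1(b). Then $f$ is constant and $\bar k=k$. So we take $\psi$ real in case (B).

**Lemma 4.3.** *Equations (4.1), (4.2) have a nonconstant solution for which $|\nabla\psi|^2$ is a function of $\psi$.*

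*Proof.* If $4\kappa\not\equiv k$, then (4.4) shows that $\nabla\psi$ is an eigenvector of $\operatorname{Hess}\psi$, which suffices. So let $4\kappa\equiv k$.

If $\kappa=0$, then $\nabla\psi=\mathbf Ax+\mathbf b$ in flat coordinates, with $\mathbf A$ constant and self-adjoint. If $\kappa\ne0$, realize $\tilde h$ on $x\cdot x=1/\kappa$. Then $\psi=\frac12x\cdot\mathbf Ax$; put $\mathbf b=0$ and extend $u$ homogeneously of degree $-2$. In both cases (4.2) becomes, in the flat ambient space,
$$(\operatorname{Hess}u)(\mathbf Ax+\mathbf b)+3\mathbf A\nabla u=0 .$$
This says that $d\big((\mathbf Ax+\mathbf b)\cdot\nabla u\big)=-2\mathbf A\,du$, so $\mathbf A$ commutes with $\operatorname{Hess}u$. Hence $f(\mathbf A)(\mathbf Ax+\mathbf b)$ is the gradient of a solution for every polynomial $f$. When $\kappa\ne0$, so is $f(\mathbf A)x$, by homogeneity.

Let $\kappa\neq0$, so that $\mathbf A$ is not scalar. Divide its minimal polynomial by a linear factor, chosen real in case (B). The quotient, evaluated at $\mathbf A$, is a nonscalar matrix $\mathbf E$ with $\mathbf E^2$ proportional to $\mathbf E$. Then $x\cdot\mathbf Ex$ works.

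Let $\kappa=0$. If $\mathbf A$ is scalar, $\psi$ itself works. Otherwise take an eigenvalue $\alpha$. Either $(\mathbf A-\alpha)(\mathbf Ax+\mathbf b)$ or $\mathbf Ax+\mathbf b$ is a nonzero gradient of constant direction, and the corresponding solution works. ∎

### 4.3 Normal forms

Suppose $|\nabla\psi|^2=P(\psi)\ne0$. In orthogonal coordinates $x=\psi$ and $z$, the projected Hamiltonian is
$$\tilde H=\tfrac12Pp_x^2+P^{-1}\big(\tfrac12\ell p_z^2+\tilde u\big),\qquad\tilde u=Pu,$$
with $\ell=\ell(x,z)$. Along its flow, $x''=P_x\tilde H-N$, where $N=\frac12\ell_xp_z^2+\tilde u_x$.

The equation $x'''=-2k\tilde Hx'$ says that $P_{xx}=-2k$ and that $N$ is conserved. Conservation of $N$ gives $\frac12\ell p_z^2+\tilde u=xN+N_0$, where $N$ and $N_0$ are commuting functions of $(z,p_z)$. After a change of $z$, both are affine functions of a single expression $\frac12p_z^2+F(z)$. This is row I, with $u_0=1/U$ and $u_1=V/U$.

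Suppose $|\nabla\psi|^2=0$. Then $\Delta\psi=0$, so $\kappa=-2k$ by (4.3). If $k\ne0$, then (4.4) and (4.3) give $\kappa=k$, a contradiction. So $\tilde h=2\,d\xi\,d\eta$ is flat, and we may take $\psi=\xi$ or $\psi=\xi^2$. Equation (4.2) gives $u_\eta=a$ or $u_\eta=a\xi^{-3}$. This is row II.

## 5 Second case: null leaves

This occurs only in case (A). Choose coordinates with $\nabla t=\partial_\eta$. The leaves are totally geodesic, so $z$ can be taken to be arc length on them. Then
$$g=dz^2+2\,dt\,(d\eta+a\,dz+b\,dt),\qquad V=V(t,z),$$
with $a,b$ functions of $(t,z,\eta)$. Put $\varepsilon=p_\eta$ and $\varphi=a_\eta$.

### 5.1 Reduction of the metric

On $\varepsilon=0$ the flow is
$$X=p_t\partial_\eta+p_z(\partial_z-a\partial_\eta)-V_z\partial_{p_z}-V_t\partial_{p_t},$$
and $\dot\varepsilon=\varphi p_z\varepsilon+O(\varepsilon^2)$. For $\psi\in\mathcal P$, regularity of $D^3(\psi\varepsilon^2)$ means that
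$$X(X+\varphi p_z)(X+2\varphi p_z)\psi=0.$$
Put $n=\psi_{z\eta}+\varphi\psi_\eta$. The coefficients of $V_tp_t$, $V_zp_t$ and $p_t^2p_z$ give
$$\psi_{\eta\eta}=0,\qquad3n+4\varphi_\eta\psi=0,\qquad(n+\varphi_\eta\psi)_\eta=0 .$$
Hence $0=n_\eta=\varphi_\eta\psi_\eta$. If $\varphi_\eta\neq0$, then $\psi_\eta=n=0$, so $\psi=0$. Therefore $\varphi_\eta=0$.

A change of $z$ and an affine change of $\eta$ now give
$$g=\Lambda(t,z)\big(2\,dt\,d\eta+dz^2-U(t,z,\eta)\,dt^2\big).$$
Trajectories of energy $E$ are zero-energy trajectories of $\varepsilon p_t+\frac12p_z^2+\frac12U\varepsilon^2+u$, where $u=\Lambda(V-E)$. At a given point, the values $u,u_z,u_t$ can be prescribed arbitrarily. Put $\sigma=U_\eta$.

Write $[\alpha,\beta,\gamma]$ for $\alpha\varepsilon p_t+\beta\varepsilon p_z+\gamma\varepsilon^2$, modulo terms that depend only on $t$ and are linear in $u$. Such terms lie in $\mathcal R$. Eliminating $p_z^2$ by the energy relation, we find
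$$D[\alpha,\beta,\gamma]=\alpha_\eta p_t^2+(\alpha_z+\beta_\eta)p_tp_z+[\alpha^+,\beta^+,\gamma^+]-(\alpha u_t+\beta u_z+2\beta_zu),$$
where
$$\begin{aligned}\alpha^+&=\alpha_t+U\alpha_\eta-\tfrac12\sigma\alpha+\gamma_\eta-2\beta_z,\\ \beta^+&=\beta_t+U\beta_\eta-\tfrac12\sigma\beta+\gamma_z,\\ \gamma^+&=\gamma_t+U\gamma_\eta-\sigma\gamma-\tfrac12(\alpha U_t+\beta U_z)-U\beta_z .\end{aligned}$$
If $[\alpha,\beta,\gamma]\in\mathcal R$, the next application of $D$ has no pole. The coefficients of $u_tp_t$ and $u_zp_t$ in its residue give
$$\alpha_\eta=0,\qquad\alpha_z+2\beta_\eta=0 .\tag{5.1}$$
If also $\beta_\eta=0$, the coefficient of $p_z$ gives
$$\partial_z(\alpha u_t+\beta u_z+2\beta_zu)=0\quad\text{for all }u,\tag{5.2}$$
and then $D[\alpha,\beta,\gamma]=[\alpha^+,\beta^+,\gamma^+]$.

On a fixed leaf, the solutions $\beta$ of (5.2) with $\alpha=0$ form at most a line. Indeed, at a zero of $\beta$ the equation forces $\beta_z=0$, and then $\beta\equiv0$.

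### 5.2 The Killing vector

For $\psi\in\mathcal P$ we have
$$D[0,0,\psi]=[\psi_\eta,\ \psi_z,\ \psi_t+U\psi_\eta-\sigma\psi].$$
By (5.1), $\psi=\lambda(t)\eta+\psi_0(t,z)$. Then $D^2[0,0,\psi]=[\alpha_2,\beta_2,\gamma_2]$, with
$$\alpha_2=2\lambda_t-\tfrac12\sigma\lambda-\sigma_\eta\psi-2\psi_{zz},\qquad\beta_2=2\psi_{zt}-\tfrac32\sigma\psi_z-\sigma_z\psi+\lambda U_z .$$
Let $\mathcal P^0\subset\mathcal P$ be defined by $\lambda=0$. It has corank at most one, and rank at most one modulo functions of $t$. Note also that $1\in\mathcal P$ implies $\sigma\in\mathcal P$.

*We claim $\sigma_\eta=0$.* By (5.1), $\sigma_{\eta\eta}\psi+\frac32\lambda\sigma_\eta=0$ for all $\psi\in\mathcal P$. If $\sigma_\eta\ne0$, this and $\operatorname{rank}\mathcal P\ge2$ force $\mathcal P=\mathcal P^0$. Then $1\in\mathcal P$, so $\sigma\in\mathcal P^0$, a contradiction.

Now $\partial_\eta\beta_2=0$. So $(\alpha_2,\beta_2)$ satisfies (5.2), and (5.1) becomes
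$$\lambda\sigma_z+4\psi_{zzz}=0.\tag{5.3}$$

*We claim $\sigma_z=0$.* If $\mathcal P^0$ consists of the functions of $t$, this follows from $\sigma\in\mathcal P^0$. Otherwise, by (5.3) and a $t$-dependent translation of $z$, the module $\mathcal P^0$ contains an element with $\psi_z=1$ or $\psi_z=z$. Then (5.2) gives, respectively,
$$u=F(t)+G(t)z\qquad\text{or}\qquad u=F(t)+G(t)z^{-2}.\tag{5.4}$$
On a fixed leaf both coefficients are arbitrary. Substitution shows that in every solution of (5.2), $\beta$ is affine in $z$.

If some $\psi\in\mathcal P$ has $\lambda\ne0$, then (5.3) gives $\sigma_z=0$. If none does, $\mathcal P$ is spanned by $1$ and $\psi$, where $\psi=z$ or $z^2$, and $\sigma=f(t)\psi+f_0(t)$. Then
$$\beta_2=-\tfrac52f\psi\psi_z-\tfrac32f_0\psi_z.$$
For $\psi=z^2$ this must be affine in $z$. For $\psi=z$ we have $\alpha_2=0$, so $\beta_2$ must be independent of $z$. In both cases $f=0$.

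Thus $\sigma=\sigma(t)$. Reparametrizing $t$ and rescaling $\eta$ makes $\sigma=0$. So $\varepsilon$ is a symmetry and $1\in\mathcal P$.

### 5.3 Normal forms

Let $\Theta(t,z)$ be quadratic in $z$. Put $\tilde\eta=\eta+\Theta$, and choose $\rho(t),\tilde z,\tilde t$ with $dz-\Theta_z\,dt=\rho\,d\tilde z$ and $dt=\rho^2d\tilde t$. The metric keeps its form, with
$$\tilde U=\rho^2(U+2\Theta_t+\Theta_z^2),\qquad\tilde u=\rho^2u.$$
So any quadratic polynomial in $z$ can be removed from $U$, preserving the first form in (5.4). An even one can be removed with $\tilde z=z/\rho$. This preserves the second form in (5.4), including $G$, and any term $\nu/z^2$ in $U$.

*Suppose $z\in\mathcal P$.* Then $D^2[0,0,z]=[0,0,-\frac12U_z]$, so $U_z\in\mathcal P^0$, which is spanned by $1,z$. Thus $U$ is quadratic in $z$, and removing it gives row IV.

*Suppose $z^2\in\mathcal P$.* Put $\Gamma=U+\frac12zU_z$. Successive applications of $D$ to $[0,0,\frac12z^2]$ give
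$$[0,z,0],\qquad[-2,0,-\Gamma],\qquad[0,-\Gamma_z,-\tfrac12zU_{zt}].$$
By (5.2), $G$ in (5.4) is constant and $\Gamma_z$ is a multiple of $z$. So $U=f(t)z^2+f_0(t)+\nu(t)z^{-2}$. Subtracting a multiple of $[0,z,0]$ shows that $zU_{zt}\in\mathcal P^0$, so $\nu$ is constant. This is row V.

*Suppose $\mathcal P^0$ consists of the functions of $t$.* Then $\mathcal P$ contains some $\eta+\psi_0$, and $\psi_0$ is quadratic in $z$ by (5.3). Taking $\Theta=\psi_0$, we may assume $\eta\in\mathcal P$. Successive applications of $D$ give
$$[1,0,U],\qquad[0,U_z,\tfrac12U_t],\qquad[-2U_{zz},\ast,\ast].$$
The first gives $u_{tz}=0$, and the third gives $U_{zzz}=0$. If $U_z=0$, we obtain row III. Otherwise (5.2) for the second gives (5.4), with $z$ translated if necessary. Since $u_{tz}=0$, the coefficient $G$ and the position of any pole are constant. Removing $U$ gives row IV or row V.

This proves Theorem 1.1, and Theorem 1.2 when $dQ\wedge dV\ne0$.

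## 6 Third case: $|\nabla V|^2$ is a function of $V$

Let $g$ be positive definite and the system FLD. Write $g^{-1}=p_r^2+Ph$, where $V=V(r)$, $P=dV/dr>0$, and $h$ is a $V$-dependent quadratic form in the momenta on a level surface. In this section $d$ and Poisson brackets refer to the two surface variables.

Write $K=\psi\,g^{-1}+2p_rY+L$, with $Y$ linear and $L$ quadratic in the surface momenta. The symmetry conditions say that $W=\psi V+\chi$, with $\psi,\chi$ independent of $V$, that $Y=h\,dW$, and that
$$3h\,d\psi+2h_V\,dW=0,\tag{6.1}$$
$$L_V=-\{Y,h\},\qquad\{L,h\}+Ph\{\psi,h\}=2Y(Ph)_V.\tag{6.2}$$

We use the Stäckel transforms $g\mapsto|V-k|g$, $V\mapsto1/(k-V)$, which divide $W$ by $\pm(V-k)$. They preserve our hypotheses and conclusions.

Let $\mathcal W$ be the space of the forms $dW$. Let $\mathcal K^0$ be the subspace of $\mathcal K$ on which $dW=0$ and $\psi=0$. Its elements are $V$-independent forms $L$ that commute with every $h(V)$.

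### 6.1 Warped products

**Lemma 6.1.** *Case 2 of Theorem 1.2 holds if $K^q\in\mathcal K^0$ for generic $q$, or if $h$ is independent of $V$.*

*Proof.* In the first situation we may assume $\nabla_\xi K^q(p,p)=\omega(p)\det(\xi,p)\ne0$ at $q$. Then $K^q$ and its two derivatives in $q$ are functionally independent on the 4-dimensional phase space of the surface. They commute with all $h(V)$, so the forms $h(V)$ are constant multiples of one another. These three tensors and the definite form $h$ are linearly independent.

In the second situation, $\psi$ is constant. Differentiating (6.2) in $V$ shows that $\chi$ satisfies (4.1) for the metric $h$. If $h$ has constant curvature, we are done. Otherwise $\chi$ is a function of $\kappa$ by (4.3), and by (4.4) it is constant as soon as $d\chi$ vanishes at a generic point. So $K^q\in\mathcal K^0$. ∎

If $\dim\mathcal W\le1$, then $K^q\in\mathcal K^0$. So assume $\dim\mathcal W\ge2$.

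We will reach coordinates in which $h=Ap_x^2+Bp_y^2$. Write $Y=Y_1p_x+Y_2p_y$ and $L=L_{11}p_x^2+2L_{12}p_xp_y+L_{22}p_y^2$. Then (6.2) reads
$$\begin{aligned}\partial_VL_{11}&=-2AY_{1,x}+Y_1A_x+Y_2A_y,\\ \partial_VL_{12}&=-AY_{2,x}-BY_{1,y},\\ \partial_VL_{22}&=-2BY_{2,y}+Y_1B_x+Y_2B_y,\end{aligned}\tag{6.3}$$
together with
$$AL_{11,x}-L_{11}A_x-L_{12}A_y=Y_1(PA)_V-PA^2\psi_x,\tag{6.4}$$
$$2AL_{12,x}+BL_{11,y}-L_{12}A_x-L_{22}A_y=Y_2(PA)_V-PAB\psi_y,\tag{6.5}$$
$$AL_{22,x}+2BL_{12,y}-L_{11}B_x-L_{12}B_y=Y_1(PB)_V-PAB\psi_x,\tag{6.6}$$
$$BL_{22,y}-L_{22}B_y-L_{12}B_x=Y_2(PB)_V-PB^2\psi_y.\tag{6.7}$$

### 6.2 The forms $dW$ span the cotangent plane

After a Stäckel transform, $d\chi=M\,d\psi$ for all $K$, where $M$ is a $V$-independent endomorphism. By (6.1), $h^{-1}h_V=-\frac32(V+M)^{-1}$. So $M$ is self-adjoint for $h$.

If $M=m$ is scalar, then $dm\wedge d\psi=0$ for all $K$, so $m$ is constant. The Stäckel transform with $k=-m$ makes $h$ independent of $V$, and Lemma 6.1 applies.

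Suppose instead that $M$ has eigenvalues $m_1\ne m_2$. In coordinates along its eigenlines,
$$A=A_0z_1^{-3/2},\qquad B=B_0z_2^{-3/2},\qquad z_i=V+m_i,$$
with $A_0,B_0$ independent of $V$. A Stäckel transform with $k$ slightly above $V$ makes $z_1,z_2>0$.

Fix a point of the surface, normalize $A_0=B_0=1$ there, and take $K$ with $\psi_x=1$, $\psi_y=0$ there. Put
$$\delta=m_2-m_1,\qquad f=m_{1,y},\qquad\alpha=A_{0,y}+\frac{3f}{2\delta},\qquad\varrho=\sqrt{z_1/z_2},\qquad N=\frac f{\delta^2\varrho}-\frac{2\alpha\varrho}\delta .$$
Equality of the mixed derivatives of $\chi$ gives $\psi_{xy}=f/\delta$. Also $A_y/A=\alpha-3f/(2\delta\varrho^2)$. Integrating (6.3), we find that $L_{12}-N$ is constant, and that $L_{11}$ and $L_{11,x}-fN/(\delta\varrho^2)$ are polynomials in $1/z_1$. So (6.4) becomes
$$z_1^2\big(z_1^{-5/2}P\big)_V=N\Big(\frac{5f}{2\delta\varrho^2}-\alpha\Big)+\text{polynomial in }\frac1{z_1}.$$
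Since $z_1^2\varrho_V=\frac12\delta\varrho^3$, the first term on the right equals $-z_1^2(N^2\varrho^{-3})_V$. Hence
$$P=z_1^{1/2}R_1-z_2^{1/2}\ell_1^2,$$
where $R_1$ is rational in $V$ and $\ell_1=\sqrt{z_1z_2}\,N$ is a real affine function of $V$.

Interchanging $x$ and $y$ gives $P=z_2^{1/2}R_2-z_1^{1/2}\ell_2^2$. The two square roots are independent over rational functions. So $P=-z_1^{1/2}\ell_2^2-z_2^{1/2}\ell_1^2\le0$, a contradiction.

### 6.3 The forms $dW$ span a line

Take independent $dW_1,dW_2\in\mathcal W$. If $d\psi_1\wedge d\chi_1\neq0$, their ratio is independent of $V$, and then it is constant by closedness. This is impossible. So all $\psi,\chi$ are functions of one coordinate $x$, and in this subsection a prime denotes $d/dx$.

After a Stäckel transform, (6.1) gives $\chi'=m(x)\psi'$ and coordinates in which $h$ is diagonal, with $A=A_0z^{-3/2}$ and $z=V+m$.

Take $K$ with $\psi'=0$ at a generic point, and normalize $A_0=1$, $A_{0,x}=0$ there. Up to terms independent of $V$, (6.3) gives
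$$L_{11}=\frac{2\psi''}z,\qquad L_{11,x}=\frac{2\psi'''}z-\frac{7m'\psi''}{4z^2},\qquad L_{12}=0.$$
The $z^{-2}$ term of (6.4) gives $m'\psi''=0$. Since $\dim\mathcal W\ge2$, we can have $\psi''\ne0$, so $m$ is constant. The $z^{-1}$ term shows that $\psi'=\psi''=0$ implies $\psi'''=0$. So $\dim\mathcal W=2$.

Apply the Stäckel transform with $k=-m$ and subtract multiples of $H$. We now have
$$\psi=0,\qquad W=\chi(x),\qquad A=A(x,y),\qquad Y=A\chi'p_x.$$
By Lemma 6.1 we may assume that $B_V\ne0$ and $K^q\notin\mathcal K^0$. At $q$, where $V=V_0$, normalize $A=1$, $A_x=0$, and $\chi''=1$ for $K^q$. Along the $V$-line through $q$, the tensor $K^q$ has
$$L_{11}=-2(V-V_0),\qquad L_{12}=L_{22}=L_{22,y}=0,\qquad\partial_VL_{12,y}=0,\qquad\partial_VL_{11,y}=-4A_y.$$
The $V$-derivatives of (6.5) and (6.6) along this line are
$$B_VL_{11,y}=6A_yB,\qquad3B_x+2L_{12,y}B_V=L_{11}B_{xV}.\tag{6.8}$$

**Lemma 6.2.** $A_y=B_x=0$.

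*Proof.* Suppose not. We first show that $B=B_0(x,y)|V+n|^{-3/2}$ with $n$ constant.

If $A_y\ne0$, the first equation in (6.8) gives this form, with $n=n(x,y)$. Then (6.3) and (6.4) give
$$P=\text{quadratic in }V\;-\;4B_0(A_y/A)^2|V+n|^{1/2}.\tag{6.9}$$
Since $P$ depends only on $V$, $n$ is constant.

If $A_y=0$ and $B_x\ne0$, the second equation in (6.8) gives $L_{12,y}\ne0$. Differentiate the family $K^q$ in the $y$-direction and subtract a multiple of $K^q$. This gives an element of $\mathcal K^0$ with $L_{12}\ne0$ and $L_{22}=0$ at $q$. For this element, (6.7) shows that $B_x/B$ is independent of $V$, and (6.6) shows that $B_y$ is a $V$-independent combination of $1$ and $B$. Now (6.8) gives the stated form of $B$, and these two facts give $n_x=n_y=0$. Formula (6.9) holds here too.

By an affine change of $V$, assume $n=0$ and $V>0$. Write the quadratic in (6.9) as $k_0+k_1V+k_2V^2$, and put $\beta=B_x/B$. By (6.3),
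$$L_{11}=l_{11}-(2A^2\chi''+AA_x\chi')V,\quad L_{12}=l_{12}+2B_0A_y\chi'V^{-1/2},\quad L_{22}=l_{22}-2AB_{0,x}\chi'V^{-1/2},$$
with $l_{ij}$ independent of $V$. The terms $V^{-5/2}$, $V^{-1/2}$ and $V^{-3/2}$ of (6.6) give, respectively, $k_0=0$, $k_2=-4(\beta_x+\beta^2)$ at $q$, and
$$2l_{12,y}-\beta l_{11}-l_{12}B_{0,y}/B_0=-\tfrac12k_1A\chi'.\tag{6.10}$$
The $V^0$ terms of (6.4) and (6.5) are
$$Al_{11,x}-l_{11}A_x-l_{12}A_y=k_1A^2\chi',\qquad2Al_{12,x}=l_{12}A_x+l_{22}A_y .$$
For $K^q$ at $q$ we have $l_{11}=2V_0$ and $l_{12}=l_{22}=l_{22,y}=0$. Hence $l_{11,x}=l_{12,x}=l_{12,xy}=0$ there.

The $x$-derivative of (6.10) now reads $4V_0\beta_x=k_1$. Since $V_0$ is arbitrary, $k_1=\beta_x=0$. Therefore
$$P=-4\beta^2V^2-4B_0(A_y/A)^2V^{1/2}\le0,$$
a contradiction. ∎

We may now take $A=1$. By (6.3), $L_{12}$, $L_{22}$ and $L_{11}+2V\chi''$ are independent of $V$. Equation (6.4) shows that $P$ is a polynomial of degree at most $2$. Since $B_V\ne0$, (6.5) gives $L_{12,x}=0$. The $x$-derivative of (6.6) is then
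$$L_{22,xx}=\chi''(PB)_V.$$
So $PB$ is affine in $V$. Either it is independent of $V$, or $L_{22}\ne0$, and then (6.7) shows that $B_y/B$ is independent of $V$. In both cases a change of $y$ gives $PB=\ell(V)$ with $\ell$ affine. Thus
$$H=\tfrac12\big(P^2p_V^2+Pp_x^2+\ell p_y^2\big)+V,$$
which is row I with $u_0=1/P$ and $u_1=V/P$. This completes the proof of Theorem 1.2. ∎

## 7 Conclusions

The classification of 3-dimensional FLD systems is now complete for functionally independent 2-parameter potentials on arbitrary complex spaces, and for all nonconstant potentials on positive definite spaces. The number of symmetries played no role: a single FLD relation forces both the Killing vector and the normal form.

We have not settled the case of a single potential on a complex or indefinite space, which is included in the statement of [1, Theorem 3.4]. The proofs for case (B) use only that $dQ\wedge dV\neq0$ and that $v$ and $\Pi$ are non-null, apart from questions of reality. Section 6, however, uses positivity in an essential way. Free motion, with $V$ constant, is not treated either.
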